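\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}

\newcommand{\veps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opt}{\phi^\star}
\newcommand{\core}{\operatorname{core}}
\newcommand{\greedy}{\texttt{greedy}}
\newcommand{\kmpp}{\texttt{kmeans++}}

\title{Short proofs of the greedy bi-criteria bounds\\ for $k$-medians and $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu and Telgarsky showed that $\cO(k\log(1/\veps))$ greedily chosen centers
come within a factor $2+\veps$ or $1+\veps$ of the best $k$ centers, depending
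on the candidates offered to the greedy rule. This note reproves their four
headline guarantees, including the data-dependent constants and the extension
to powers of metrics. The two long arguments are replaced as follows.
\begin{itemize}
\item
For candidates sampled in proportion to cost, one use of the relaxed triangle
inequality replaces the \kmpp{} machinery. For $k$-means, the number of samples
per round falls from $\cO(k/\veps^5)$ to $\cO(k/\veps^3)$, and to
$\cO(1/\veps^3)$ if the number of rounds is doubled.
\item
For Euclidean $k$-medians, stochastic gradient descent is unnecessary. Plain
averages of $\lceil 1/(2\veps)\rceil$ data points suffice, by a reweighting of
the argument for $k$-means. The method becomes deterministic, and uses
$n^{\cO(1/\veps)}$ candidates in place of $n^{\cO(1/\veps^2)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose $n$ points $X$ are to be served by centers drawn from a set $\cY$, and
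serving $x$ from $y$ costs $\Delta(x,y)\geq 0$. For $A\subseteq X$ and a finite
set of centers $C\subseteq\cY$, write
\[
  \Delta(x,C) := \min_{y\in C}\Delta(x,y),
  \qquad
  \phi_A(C) := \sum_{x\in A}\Delta(x,C).
\]
A bi-criteria guarantee compares $\phi_X(C)$ with the cost of a reference
solution of size $k$, while letting $C$ be somewhat larger.

\citet{HT}, henceforth HT, obtained such guarantees for the method that
repeatedly adds the best center from a list of candidates. Their main result
consists of a generic bound on this method (HT, Theorem 2.1) and its four
instances (HT, Theorems 3.1--3.4). All five statements are proved below from
first principles, the first with one misprinted constant corrected. Each result
in the following summary uses $\cO(k\log(1/\veps))$ centers.

\paragraph{Results for $k$-means.}
Here $\cY=\bbR^d$ and $\Delta(x,y)=\|x-y\|_2^2$.
\begin{itemize}[leftmargin=*]
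\item
Offering every data point gives ratio $(1+\veps)(1+\kappa_1)$, where
$\kappa_1\leq1$ depends on the data (cf.~Theorem~\ref{thm:all}).
\item
Offering $\cO(k/\veps^3)$ points sampled in proportion to cost gives ratio
$(1+\veps)(1+\kappa_2)$, where $\kappa_2\leq1+\veps$
(cf.~Theorem~\ref{thm:sample}). HT sort clusters into good and bad, show that
the reference center of a bad cluster is far from the current centers, and then
estimate the numerator and denominator of a conditional probability separately
(HT, Lemmas 3.2, 3.3, C.1 and C.2). These steps are replaced by a single linear
inequality valid for every cluster (cf.~Lemma~\ref{lem:mass}).
\item
Offering all averages of $\lceil1/\veps\rceil$ data points gives ratio
$(1+\veps)^2$ (cf.~Theorem~\ref{thm:avg}).
\end{itemize}

\paragraph{Results for generalized $k$-medians.}
Here $\Delta=D^p$ for a metric $D$ and an exponent $p\geq1$.
\begin{itemize}[leftmargin=*]
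\item
Theorems~\ref{thm:all} and~\ref{thm:sample} cover this setting too, with the
same ratios as in HT.
\item
For Euclidean $k$-medians, HT reach ratio $1+\veps$ by guessing a ball around
each optimal center and running projected stochastic gradient descent (sgd)
inside it (HT, Lemma 3.5, Theorem A.2 and Appendix D). Here that guarantee is
the case $p=1$ of Theorem~\ref{thm:avg}, and needs no argument of its own.
\end{itemize}
The ancillary result of HT for arbitrary norms, whose running time is
exponential in $d$ (HT, Theorem 3.5), is not treated.

\paragraph{Related works.}
The deterministic greedy recurrence is classical \citep{NWF}. \citet{BLS} used
it for bi-criteria $k$-means, obtaining ratio $2+\veps$ with the data points as
candidates. This part of the analysis was already a few lines long, and no
simplification of it is claimed. The algorithm, the constants $\kappa_1$ and
$\kappa_2$, and the plan of improving the cluster with the largest excess cost
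are taken from HT.

The sampling analysis of HT is adapted from \citet{ADK}. Later versions of the
key estimate for $k$-means appear in \citet{CGPR} and, in brief form with
unspecified constants, in \citet{BCLP}. These still assume that the cluster is
badly served in a multiplicative sense, and bound a probability conditioned on
hitting it; Lemma~\ref{lem:mass} does neither. Summing a relaxed triangle
inequality over a cluster is a device of \citet{AV}, who use it to bound the
sampling weight of a point from above. Here it is used to bound that weight
from below. Pointwise lower bounds on sampling weights also underlie the
approximation scheme of \citet{JKS}. For sharp bounds on sampling with no greedy
choice, see \citet{KN}; for the greedy variant with exactly $k$ centers, see
\citet{GORT}.

For $p=2$, Lemma~\ref{lem:avg} is due to \citet{IKI}. For $p=1$, its weights and
quadratic upper bound are those behind the iteration of \citet{Weiszfeld}. The
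author has not seen the two combined in this way. Other dimension-free
candidate sets for Euclidean medians place a grid in the span of a few data
points \citep{BHI,KSS,Shenmaier}.

\paragraph{Organization.}
Section~\ref{sec:greedy} proves the generic bound, and Section~\ref{sec:gkm}
applies it. Appendix~\ref{app:sgd}, on which nothing else depends, verifies the
guarantee for the original sgd routine.

\paragraph{Notation.}
Fix a reference solution $\cA=\{a_1,\dots,a_k\}\subseteq\cY$, not necessarily
optimal. Assigning each point to a cheapest reference center partitions $X$
into clusters $A_1,\dots,A_k$. Write $\phi_A(y):=\phi_A(\{y\})$,
$\opt_j:=\phi_{A_j}(a_j)$ and $\opt:=\phi_X(\cA)=\sum_j\opt_j$.

Throughout, $\veps>0$ and $\delta\in(0,1)$. Each theorem starts from a cost of
at most $\alpha$ times some multiple of $\opt$, and ends with at most $1+\veps$
times that multiple. Adding centers never raises the cost, so there is nothing
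to prove if $\opt=0$ or $\alpha\leq1+\veps$. Assume therefore that
\[
  \opt>0 \qquad\text{and}\qquad L:=\ln\frac{\alpha-1}{\veps}>0 .
\]

\section{Greedy method}
\label{sec:greedy}

The algorithm \greedy{} starts from a nonempty set of centers $C_0$. In round
$i=1,\dots,t$ it receives candidates $Y_i\subseteq\cY$, finds $c_i\in Y_i$
minimizing $\phi_X(C_{i-1}\cup\{c_i\})$, and sets $C_i:=C_{i-1}\cup\{c_i\}$.

Given $\gamma\geq1$, progress is measured by the \emph{gaps}
\[
  g_j(C):=\phi_{A_j}(C)-\gamma\opt_j,
  \qquad
  g(C):=\sum_{j=1}^k g_j(C)=\phi_X(C)-\gamma\opt .
\]
Call round $i$ \emph{good} if the following holds.

\begin{condition}
\label{cond}
Either $g(C_{i-1})\leq0$, or
$\phi_{A_j}(C_{i-1})-\phi_{A_j}(c)\geq g(C_{i-1})/k$ for some $j$ and some
$c\in Y_i$.
\end{condition}

The largest gap is at least $g/k$. So a round is good whenever a cluster $A_j$
of largest gap has a candidate $c$ with $\phi_{A_j}(c)\leq\gamma\opt_j$. For the
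same reason, Condition~\ref{cond} follows from either hypothesis used by HT.
Their first asks for such a candidate for every cluster. Their second, with
$[u]_+:=\max\{u,0\}$, asks that
$\max_{j,\,c\in Y_i}[\phi_{A_j}(C_{i-1})-\phi_{A_j}(c)]_+\geq\max_j[g_j(C_{i-1})]_+$.

\begin{theorem}[cf.~HT, Theorem 2.1]
\label{thm:greedy}
Suppose $\phi_X(C_0)\leq\alpha\gamma\opt$.
\begin{enumerate}[label=(\arabic*)]
\item
If every round is good and $t\geq kL$, then
$\phi_X(C_t)\leq(1+\veps)\gamma\opt$.
\item
Suppose instead that round $i$ is good with probability at least $\rho>0$, given
any history with $\phi_X(C_{i-1})>(1+\veps)\gamma\opt$. Then the same bound holds
with probability at least $1-\delta$ if either
\begin{enumerate}[label=(\alph*)]
\item $\rho=1-1/e$ and $t\geq2kL+2\ln(1/\delta)$, or
\item $t\geq\max\{2kL/\rho,\ 2\ln(1/\delta)/\rho^2\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

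\begin{proof}
A good round has $g(C_i)\leq(1-1/k)g(C_{i-1})$. This is clear if
$g(C_{i-1})\leq0$; otherwise, moving $A_j$ to $c$ saves at least $g(C_{i-1})/k$,
and $c_i$ does at least as well as $c$. Define
\[
  Z_i:=\left(\frac{g(C_i)}{\veps\gamma\opt}\right)^{k}
  \quad\text{if } g(C_i)>\veps\gamma\opt,
  \qquad Z_i:=0\quad\text{otherwise}.
\]
Then $Z_0\leq e^{kL}$, the sequence never increases, and a good round has
$Z_i\leq Z_{i-1}/e$. The conclusion fails only if $Z_t>1$, which proves (1).
For (2), Markov's inequality gives, for every $\lambda>0$,
\[
  \Pr[Z_t>1]\ \leq\ \bbE Z_t^\lambda\ \leq\
  e^{\lambda kL}\bigl(1-\rho+\rho e^{-\lambda}\bigr)^t .
\]
In case (a), take $\lambda=1$ and use $1-(1-1/e)^2<e^{-1/2}$ to get the bound
$e^{kL-t/2}\leq\delta$. In case (b), take $\lambda=2\rho$ and use Hoeffding's
lemma, $1-\rho+\rho e^{-\lambda}\leq e^{-\rho\lambda+\lambda^2/8}$, to get the
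bound $e^{-t\rho^2/2}\leq\delta$.
\end{proof}

\paragraph{Connection to the original statement.}
The parameter called $\alpha$ in Theorem 2.1 of HT is $\alpha\gamma$ here. Case
(b) is not used below, and is included to match that theorem. HT print
$kL/(2\rho)$ in place of $2kL/\rho$, although their applications use the latter.
The printed version is false. Take $X=\cA=\{1,2,3,4\}$, $Y_i=\cY=X\cup\{0\}$,
$\Delta(x,y)=1+\mathbf{1}[x\neq y]$ and $C_0=\{0\}$, with $\gamma=\rho=1$,
$\alpha=2$, $\veps=1/e$ and $\delta=1/2$. It then allows $t=2$, whereas
$\phi_X(C_2)=6>4(1+1/e)$.

HT also consider minimizing only up to a factor $1+\tau$, where $(k-1)\tau<1$.
The first step above then reads $\phi_X(C_i)-B\leq r(\phi_X(C_{i-1})-B)$, with
$r:=(1+\tau)(1-1/k)$ and $B:=(1+\tau)\gamma\opt/(1-(k-1)\tau)$. So $s$ good
rounds leave a cost of at most $r^s\phi_X(C_0)+(1-r^s)B$, the bound in their
Lemma 2.1.

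\section{Generalized $k$-medians problems}
\label{sec:gkm}

From now on $X\subseteq\cY$ and $\Delta=D^p$, where $p\geq1$ and
$D\colon\cY\times\cY\to\bbR_+$ is symmetric and obeys the triangle inequality.
The conventions are those of HT. For $k$-means, $p=2$, $q:=1$, and each $a_j$ is
the mean of its cluster. In every other case, $q:=p$. Define
\[
  \core(A_j;\kappa):=\bigl\{x\in A_j:\ |A_j|\,\Delta(x,a_j)\leq\kappa^q\opt_j\bigr\},
\]
and let $\kappa_1$ be the least $\kappa\geq0$ for which every nonempty cluster
has a nonempty core. A minimum is at most an average, so $\kappa_1\leq1$.

\begin{theorem}[HT, Theorem 3.1]
\label{thm:all}
Suppose $\phi_X(C_0)\leq\alpha(1+\kappa_1)^q\opt$, every $Y_i$ equals $X$, and
$t\geq kL$. Then $\phi_X(C_t)\leq(1+\kappa_1)^q(1+\veps)\opt$.
\end{theorem}

Two standard facts supply the geometry for the whole section. One is the
bias-variance identity in $\bbR^d$, which follows by expanding the square:
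\begin{equation}
\label{eq:bv}
  \sum_{x\in A}w_x(x-a)=0
  \quad\Longrightarrow\quad
  \sum_{x\in A}w_x\bigl(\|x-y\|_2^2-\|x-a\|_2^2\bigr)=\|y-a\|_2^2\sum_{x\in A}w_x .
\end{equation}
The other is the relaxed triangle inequality, summed over a set.

\begin{lemma}
\label{lem:tri}
For $A\subseteq X$, $y\in\cY$, nonempty finite $C\subseteq\cY$ and $\sigma>0$,
\begin{equation}
\label{eq:tri}
  \phi_A(C)\ \leq\ (1+\sigma)^{p-1}\phi_A(y)+(1+1/\sigma)^{p-1}|A|\,\Delta(y,C).
\end{equation}
Moreover, every $x\in\core(A_j;\kappa)$ has $\phi_{A_j}(x)\leq(1+\kappa)^q\opt_j$.
\end{lemma}

\begin{proof}
Convexity of $u\mapsto u^p$, with weights $1/(1+\sigma)$ and
$\sigma/(1+\sigma)$, gives
$(u+v)^p\leq(1+\sigma)^{p-1}u^p+(1+1/\sigma)^{p-1}v^p$ for $u,v\geq0$. Let
$c\in C$ be nearest to $y$, apply this to $D(z,c)\leq D(z,y)+D(y,c)$, and sum
over $z\in A$ to get \eqref{eq:tri}.

For $k$-means, the second claim is \eqref{eq:bv} with unit weights. Otherwise it
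is \eqref{eq:tri} with $A=A_j$, $y=a_j$, $C=\{x\}$ and $\sigma=\kappa$ (let
$\sigma\downarrow0$ if $\kappa=0$), since
$(1+\kappa)^{p-1}+(1+1/\kappa)^{p-1}\kappa^p=(1+\kappa)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The candidates include a point of $\core(A_j;\kappa_1)$ for each nonempty
cluster. By Lemma~\ref{lem:tri}, all rounds are good for
$\gamma=(1+\kappa_1)^q$, so Theorem~\ref{thm:greedy}(1) applies.
\end{proof}

\subsection{Fewer candidates via random sampling}
\label{sec:sample}

Set $\eta:=\veps/(1+\veps)$. Let $\kappa_2$ be the least $\kappa\geq0$ with
$|\core(A_j;\kappa)|\geq\eta|A_j|$ for all $j$, and put
$\tilde A_j:=\core(A_j;\kappa_2)$. Then
$\kappa_1\leq\kappa_2\leq(1+\veps)^{1/q}$, where the upper bound is Markov's
inequality.

\begin{theorem}[cf.~HT, Theorem 3.2]
\label{thm:sample}
Suppose $\phi_X(C_0)\leq\alpha(1+\kappa_2)^q(1+\veps)^{q-1}\opt$. Let each $Y_i$
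consist of at least $4k/\eta^{p+1}$ independent samples from $X$, drawn with
$\Pr[x]\propto\Delta(x,C_{i-1})$ (stop if the cost reaches zero). If
$t\geq4kL+2\ln(1/\delta)$, then with probability at least $1-\delta$,
\[
  \phi_X(C_t)\ \leq\ (1+\kappa_2)^q(1+\veps)^q\opt .
\]
\end{theorem}

HT ask for $4k/\eta^{q+4}$ samples and $t\geq4kL+8\ln(1/\delta)$. Since
$p\leq q+1$, their statement follows for every $\veps>0$.

The idea is to read \eqref{eq:tri} as a lower bound on $\Delta(y,C)$. If $y$
serves a cluster much better than $C$ does, then $y$ must be far from $C$, and
so it is likely to be sampled.

\begin{lemma}
\label{lem:mass}
Let $\sigma>0$, $\zeta:=\sigma/(1+\sigma)$ and
$\gamma:=(1+\sigma)^{p-1}(1+\kappa_2)^q$. Then, for every $j$ and every nonempty
finite $C\subseteq\cY$,
\[
  \phi_{\tilde A_j}(C)\ \geq\ \eta\,\zeta^{p-1}g_j(C).
\]
\end{lemma}

\begin{proof}
Assume $g_j(C)>0$, the other case being trivial. For $y\in\tilde A_j$, the two
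parts of Lemma~\ref{lem:tri} give
\[
  g_j(C)\ \leq\ \phi_{A_j}(C)-(1+\sigma)^{p-1}\phi_{A_j}(y)
  \ \leq\ \zeta^{1-p}|A_j|\,\Delta(y,C).
\]
Sum over the at least $\eta|A_j|$ points $y\in\tilde A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Take $\sigma,\zeta,\gamma$ as in Lemma~\ref{lem:mass}. Suppose the current
centers $C$ have $\phi_X(C)>(1+\sigma)\gamma\opt$, or equivalently
$g(C)>\zeta\phi_X(C)$. Let $A_j$ have the largest gap. A single sample lands in
$\tilde A_j$ with probability
\[
  \frac{\phi_{\tilde A_j}(C)}{\phi_X(C)}
  \ \geq\ \frac{\eta\zeta^{p-1}g(C)}{k\,\phi_X(C)}
  \ \geq\ \frac{\eta\zeta^p}{k},
\]
and any such sample makes the round good, by Lemma~\ref{lem:tri}. With at least
$k/(\eta\zeta^p)$ samples, the round is therefore good with probability at least
$1-1/e$, and Theorem~\ref{thm:greedy}(2a) applies with $\sigma$ in place of
$\veps$. When $q=p$, the choice $\sigma=\veps$ finishes the proof.

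For $k$-means, choose $\sigma$ with $(1+\sigma)^2=1+\veps$, so that
$(1+\sigma)\gamma$ is again the claimed ratio. Here
$\sigma(1+\sigma)\geq\veps/2$. Hence $\zeta\geq\eta/2$, and there are enough
samples. The initial cost is at most $\alpha'\gamma\opt$ with
$\alpha':=\alpha/(1+\sigma)$, and
\[
  \frac{\alpha'-1}{\sigma}
  \ =\ 1+\frac{\alpha-1-\veps}{\sigma(1+\sigma)}
  \ \leq\ 2e^L-1\ \leq\ e^{2L},
\]
so there are also enough rounds.
\end{proof}

Because Lemma~\ref{lem:mass} is linear in the gap, it can be summed over
clusters. This gives two further facts, neither of which is needed for the
theorems of this note.

\paragraph{Sample size independent of $k$.}
The clusters with $g_j\geq g/(2k)$ have total gap at least $g/2$. In the proof
above, a single sample thus lands in one of their cores with probability at
least $\eta\zeta^p/2$. (\citet{LS} use a threshold of this kind for local
search.) Such a sample satisfies Condition~\ref{cond} with $2k$ in place of $k$,
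and the proof of Theorem~\ref{thm:greedy} is unchanged by this substitution. So
Theorem~\ref{thm:sample} also holds with at least $8/\eta^{p+1}$ samples per
round and $t\geq8kL+2\ln(1/\delta)$.

\paragraph{Initialization.}
A total of $\cO(k\log(1/\veps))$ centers requires $|C_0|=\cO(k)$ and
$\alpha=\cO(1)$. Plain \kmpp{} sampling supplies this \citep{ADK}, as the lemma
also shows. Take $\veps=\sigma=1$, so that $2\gamma\leq6^p$. Start from any data
point and add one sample per round. Let $N\leq k$ count the clusters with
positive gap; it never increases. While the cost exceeds $2\gamma\opt$, a sample
hits the core of such a cluster, and so lowers $N$, with probability at least
$\rho:=2^{-p-1}$. Let $Z:=e^N$ during this time, and $Z:=0$ afterwards. After $t$
rounds, $\bbE Z\leq e^k(1-\rho+\rho/e)^t\leq e^{k-\rho t/2}$. Hence
$t\geq2^{p+2}(k+\ln(1/\delta))$ rounds give cost at most $6^p\opt$ with
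probability at least $1-\delta$.

\subsection{Approximation ratios near one via averaging}
\label{sec:avg}

Now let $\cY=\bbR^d$ and $\Delta(x,y)=\|x-y\|_2^p$ with $1\leq p\leq2$. This
includes both Euclidean $k$-medians and $k$-means.

\begin{theorem}[cf.~HT, Theorems 3.3 and 3.4]
\label{thm:avg}
Let $s\geq p/(2\veps)$ be an integer, and in every round let
\[
  Y_i:=\bigl\{(x_1+\dots+x_s)/s:\ x_1,\dots,x_s\in X\bigr\}.
\]
If $\phi_X(C_0)\leq\alpha(1+\veps)\opt$ and $t\geq kL$, then
$\phi_X(C_t)\leq(1+\veps)^2\opt$.
\end{theorem}

There are at most $n^s$ candidates, so a round takes time $\cO(dn^{1+s})$. With
$p=2$ and $s=\lceil1/\veps\rceil$, this is Theorem 3.3 of HT. With $p=1$, it
replaces the $2n^{3+\lceil1/\veps^2\rceil}$ runs of sgd per round in their
Theorem 3.4 by $n^{\lceil1/(2\veps)\rceil}$ fixed averages, and it has a smaller
ratio and no failure probability.

The reason is that an optimal center is the mean of its cluster under suitable
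weights. The weights depend on that unknown center, but only the analysis uses
them.

\begin{lemma}
\label{lem:avg}
For every nonempty $A\subseteq X$ and every integer $s\geq1$, there are
$x_1,\dots,x_s\in A$, not necessarily distinct, whose average $y$ satisfies
\[
  \phi_A(y)\ \leq\ \Bigl(1+\frac{p}{2s}\Bigr)\min_{a\in\bbR^d}\phi_A(a).
\]
\end{lemma}

\begin{proof}
Let $a$ attain the minimum. If $a\in A$, take every $x_i=a$. Otherwise put
$w_x:=\|x-a\|_2^{p-2}$ and $W:=\sum_{x\in A}w_x$. The gradient of $\phi_A$
vanishes at $a$, which says that $\sum_{x\in A}w_x(x-a)=0$. The concave function
$u\mapsto u^{p/2}$ lies below its tangent at $\|x-a\|_2^2$. So by \eqref{eq:bv},
every $y\in\bbR^d$ satisfies
\[
  \phi_A(y)-\phi_A(a)
  \ \leq\ \frac p2\sum_{x\in A}w_x\bigl(\|x-y\|_2^2-\|x-a\|_2^2\bigr)
  \ =\ \frac p2\,W\|y-a\|_2^2 .
\]
Draw $x_1,\dots,x_s$ independently from $A$ with probabilities $w_x/W$. Each has
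mean $a$, and $\bbE\|x_i-a\|_2^2=\phi_A(a)/W$. Their average $y$ therefore has
$\bbE\|y-a\|_2^2=\phi_A(a)/(sW)$, and some outcome does no worse than this
expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Lemma~\ref{lem:avg}, applied to each nonempty cluster, shows that all rounds are
good for $\gamma=1+\veps$. Apply Theorem~\ref{thm:greedy}(1).
\end{proof}

\appendix

\section{The original sgd routine}
\label{app:sgd}

Theorem~\ref{thm:avg} makes this routine unnecessary. It is analyzed here so
that Theorem 3.4 of HT is also covered as literally stated. The argument follows
theirs, except that only the textbook bound on sgd in expectation is needed.

Let $\Delta(x,y)=\|x-y\|_2$ and $s:=\lceil1/\veps^2\rceil$. One \emph{trial}
draws $y,x_1,\dots,x_s\in X$ and $b,m\in\{1,\dots,n\}$ independently and
uniformly. Let $S_b$ be the sum of the $b$ smallest distances from $y$ to points
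of $X$, and set $r:=S_b/m$ and $h:=2r/\sqrt s$. Starting from $z_1:=y$, let
$z_{i+1}$ be the projection of $z_i-hu_i$ onto the ball of radius $r$ about $y$,
where $u_i$ is a subgradient of $\|\cdot-x_i\|_2$ at $z_i$. The trial returns
$\bar z:=(z_1+\dots+z_s)/s$.

\begin{theorem}[cf.~HT, Theorem 3.4]
Let each $Y_i$ consist of the outputs of $2n^{3+s}$ independent trials. If
$\phi_X(C_0)\leq\alpha(1+16\veps)\opt$ and $t\geq2kL+2\ln(1/\delta)$, then
$\phi_X(C_t)\leq(1+\veps)(1+16\veps)\opt$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Fix a nonempty cluster $A$, let $a$ minimize $\phi_A$, and put $F:=\phi_A(a)$.
It suffices to find one of the $n^{3+s}$ equally likely draws with
$\phi_A(\bar z)\leq(1+16\veps)F$. Indeed, the draw for the cluster of largest gap
then occurs in a given round with probability at least $1-e^{-2}$, and
Theorem~\ref{thm:greedy}(2a) applies with $\gamma=1+16\veps$.

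Take $m:=|A|$, and let $y\in A$ be nearest to $a$. Then $\|y-a\|_2\leq F/m$ and
$F\leq\phi_A(y)\leq2F$. If $F=0$, then $b=1$ gives $\bar z=y=a$. Otherwise, all
of $A$ lies within $2F$ of $y$, so the distances from $y$ that are at most $2F$
already sum to at least $F$. The least $b$ with $S_b\geq F$ therefore has
$S_b\leq3F$. For this $b$, $\|y-a\|_2\leq r\leq3F/m$.

Since $a$ lies in the ball and $\|u_i\|_2\leq1$,
\[
  \|z_{i+1}-a\|_2^2\ \leq\ \|z_i-a\|_2^2
  -2h\bigl(\|z_i-x_i\|_2-\|a-x_i\|_2\bigr)+h^2 .
\]
Sum over $i$, and take expectations with $x_1,\dots,x_s$ independent and uniform
on $A$. As $x_i$ is independent of $z_i$ and $\phi_A$ is convex,
\[
  \bbE\,\phi_A(\bar z)-F
  \ \leq\ m\left(\frac{r^2}{2hs}+\frac h2\right)
  \ =\ \frac{5mr}{4\sqrt s}\ \leq\ 4\veps F .
\]
Some choice of $x_1,\dots,x_s$ does at least this well.
\end{proof}

\end{document}
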